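# The order of growth of the bound for abelian automorphisms of varieties of general type

Claude

*Autonomous unpublished manuscript*

The purpose of this paper is to establish the following bound.

**Theorem 1.** *Let $X$ be a complex projective variety of dimension $n$ with canonical singularities, whose canonical divisor is Cartier, nef and big. If a finite abelian group $G$ acts faithfully on $X$, then*
$$|G|\le \left(14.22\,n+14\sqrt n+8\right)^n K_X^n .$$
*In particular $|G|\le (25n)^nK_X^n$ for $n\ge3$.*

Let $C(n)$ be the best constant in $|G|\le C(n)K_X^n$ for smooth $X$ with $K_X$ nef and big. Xiao [X2] proved that it is finite, after the case of surfaces [X1], the polynomial bound of [Ca-Sch] and the case of threefolds [Ca]. His recursion squares the main parameter at each step, so its constant is doubly exponential in $n$. Hacon, McKernan and Xu [HMX] obtained a linear bound for all groups, with a constant which is not explicit. The known exact values are $C(1)=6$ [Ma] and $C(2)=100$ ([Li-Wa], Theorem 5.2). Double covers of $\mathbb P^n$ show that $C(n)\ge(2n+4)^n$ (see §3). Thus Theorem 1 determines the order of growth: $C(n)^{1/n}$ lies between two constant multiples of $n$.

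Like Xiao, we use semi-invariant pluricanonical sections, but we make no induction on the dimension. We bound the Seshadri constant of $K_X$ along a general orbit. A curve passing too often through the orbit produces a very negative quotient of the conormal bundle of a pluricanonical image. We exclude this by a computation of degrees in characteristic $p$. The main observation is that the fibre of the Frobenius morphism over the *generic* point is a field, which forces a certain bilinear form to have rank at least $p^n$. The positivity needed to start comes from Han's linear bounds [H].

We expect that $C(n)\le(2n+6)^n$, which would be sharp for even $n$. We do not prove this in general. In §3 we obtain the sharp bound when there are enough sections of low degree.

## §1. Preparation for the reduction modulo $p$

Write $K=K_X$ and $R_m=H^0(X,mK)$. Fix a countable algebraically closed field $k_0\subset\mathbb C$ over which $X$ and the action of $G$ are defined. A point is called *generic* if it lies on no proper subvariety defined over $k_0$.

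Let $c_0=1.77629\ldots$ be the constant of [H]. By [H], Theorem 1.3, the system $|mK|$ is birational for every $m\ge b$, where
$$b=1+\left\lceil c_0n+3\sqrt{2\mathrm e n}\,\right\rceil .$$
Put $d=b+2+\lfloor 3c_0n\rfloor$. Then $2d<14.22\,n+14\sqrt n+8$.

**Definition.** Let $\Gamma$ be a smooth projective curve and $\gamma:\Gamma\to X$ a morphism whose image contains a generic point. Put $\ell=\deg\gamma^*K$. Let $N_m\subset R_m\otimes\mathcal O_\Gamma$ be the subbundle whose fibre at a general point $w$ consists of the sections vanishing to order at least 2 at $\gamma(w)$. A *derivation along $\gamma$* is a system of linear maps $\delta:R_m\to H^0(\Gamma,m\gamma^*K)$, $1\le m\le d$, such that
$$\delta(us)=\gamma^*u\cdot\delta(s)+\gamma^*s\cdot\delta(u)$$
whenever $\deg u+\deg s\le d$. We extend $\delta$ linearly to $R_m\otimes\mathcal O_\Gamma$.

The group plays no part in the following theorem, on which the proof rests.

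**Theorem 2.** *Let $\delta$ be a derivation along $\gamma$. Suppose that $\delta(N_d)\subset\mathcal O_\Gamma(d\gamma^*K-D)$ for an effective divisor $D$ with $\deg D>2d\ell$. Then $\delta(N_b)=0$.*

To deduce Theorem 1 we need the logarithmic Gauss map. Let $s_0,\dots,s_q\in R_m$ be non-zero sections defining a birational map. For a general point $x$, put
$$T_x=\left\{\big(\xi(\log (s_i/s_0))\big)_{1\le i\le q}\ \middle|\ \xi\text{ a tangent vector at }x\right\}\subset\mathbb C^q .$$

**Lemma 1.** *The map $x\mapsto T_x$ is generically finite.*

**Proof.** We use the classical linearity of the fibres of Gauss maps [Gr-Ha]. In the coordinates $\log(s_i/s_0)$, the variety $X$ is locally the graph of a holomorphic map $\varphi:\mathbb C^n\to\mathbb C^{q-n}$, and our map is $d\varphi$. Where its rank is constant, a vector $v$ is tangent to a fibre if and only if $\varphi''(v,\cdot)=0$.

Let $v,v'$ be vector fields tangent to the fibres and $e$ a constant vector field. Differentiating $\varphi''(v,v')=0$ along $e$ gives $\varphi'''(v,v',e)=0$. Differentiating $\varphi''(v',e)=0$ along $v$ then gives $\varphi''(\partial_vv',e)=0$. So in logarithmic coordinates the fibres are locally affine subspaces.

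The closure in $(\mathbb C^*)^q$ of a component of a positive-dimensional fibre therefore has a positive-dimensional stabiliser. This stabiliser is algebraic, so it contains a copy of $\mathbb C^*$. If the general fibre had positive dimension, $X$ would be uniruled, which is impossible as it is of general type. **QED**

**Proof of Theorem 1.** Let $y$ be a generic point. Its orbit consists of $|G|$ smooth points. We claim that every irreducible curve $\Gamma_0\subset X$ satisfies
$$\sum_{x\in Gy}\operatorname{mult}_x\Gamma_0\le 2d\,K\cdot\Gamma_0 .\tag{1}$$
Granting this, on the blow-up of $Gy$ the pull-back of $2dK$ minus the exceptional divisor is nef. Its self-intersection $(2d)^nK^n-|G|$ is then non-negative, which is the theorem.

Suppose that (1) fails. We may assume $y\in\Gamma_0$. Let $\gamma:\Gamma\to X$ be the normalisation of $\Gamma_0$, and $D$ the scheme-theoretic inverse image of $Gy$. Then $\deg D>2d\ell$. A semi-invariant section which vanishes at $y$ vanishes on $Gy$, so
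$$\text{if } m\ell<\deg D,\text{ a semi-invariant of }R_m\text{ vanishing at }y\text{ vanishes on }\Gamma_0.\tag{2}$$

Trivialise $K$ near $y$. Each non-zero eigenspace $R_{m,\chi}$ is defined over $k_0$, so it contains a section $s_{m,\chi}$ with value 1 at $y$. By (2), for $m\le d$ we have
$$\gamma^*s=s(y)\,\gamma^*s_{m,\chi}\qquad(s\in R_{m,\chi}).$$
For a tangent vector $\xi$ at $y$, define
$$\delta(s)=\xi(s)\,\gamma^*s_{m,\chi}\qquad(s\in R_{m,\chi}).$$
The previous formula shows that $\delta$ is a derivation along $\gamma$.

On $R_d$, the map $\delta$ is the pull-back of $\tilde\delta:R_d\otimes\mathcal O_X\to\mathcal O_X(dK)$, where $\tilde\delta(s)=\xi(s)s_{d,\chi}$ for $s\in R_{d,\chi}$. Identify the fibres of $K$ at $gy$ and at $y$ by means of $g$. The value of $\tilde\delta(s)$ at $gy$ is then $\xi(g^*s)$, for every $s\in R_d$. It is zero if $s$ vanishes to order 2 at $gy$.

Near $Gy$ the space $R_d$ generates 1-jets. There the sections vanishing to order 2 form a subbundle of $R_d\otimes\mathcal O_X$, whose pull-back is $N_d$. We have just seen that $\tilde\delta$ maps this subbundle into the ideal of $Gy$. Hence $\delta(N_d)\subset\mathcal O_\Gamma(d\gamma^*K-D)$, and Theorem 2 gives $\delta(N_b)=0$.

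Take a basis $s_i$ of $R_b$ consisting of semi-invariants defined over $k_0$, and put $\lambda_i=\xi(\log s_i)$. Then $\delta(s_i)=\lambda_i\gamma^*s_i$. For general $x\in\Gamma_0$, the functional $s_i\mapsto\lambda_is_i(x)$ thus kills the sections vanishing to order 2 at $x$. It is therefore the sum of a tangent vector at $x$ and a multiple of the evaluation at $x$. This means that $(\lambda_i-\lambda_0)_i\in T_x$.

As $\xi$ is arbitrary, $T_y=T_x$. So the logarithmic Gauss map contracts a curve through a generic point, contrary to Lemma 1. **QED**

## §2. Proof of Theorem 2

We start with a consequence of Han's construction of log canonical centres.

**Lemma 2.** *Let $y$ be generic and $t>c_0n$. There are a multiple $h$ of $b$, a section $f\in R_h$ and a rational number $0<c<t/h$ such that $(X,c\operatorname{div}f)$ is log canonical near $y$ and has $\{y\}$ as a log canonical centre.*

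**Proof.** The construction proving Theorem 1.1 of [H], summarised in the Introduction of that paper, gives the following. Let $H$ be an ample divisor on a smooth projective $n$-fold and $y$ a point. There is an effective divisor $\Delta\sim_{\mathbb Q}sH$, log canonical near $y$ with minimal centre $\{y\}$, such that
$$s\le\sum_i\beta_i\left(\frac{\operatorname{mult}_yW_i}{H^{d_i}\cdot W_i}\right)^{1/d_i},\qquad \sum_i\beta_i(\operatorname{mult}_yW_i)^{1/d_i}<c_0n .$$
Here the $W_i\ni y$ are the successive centres, $d_i=\dim W_i>0$, and the $\beta_i$ are non-negative numbers. By scaling, $H$ may be an ample $\mathbb Q$-divisor.

Let $L$ be the pull-back of $K$ to a resolution defined over $k_0$. Write $L\sim_{\mathbb Q}H_0+H_1$ over $k_0$, with $H_0$ ample and $H_1$ effective. Since $y\notin H_1$, the Cartier divisor $L$ is nef and big on every subvariety $W\ni y$. Hence $L^{\dim W}\cdot W\ge1$.

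Apply the construction to $H=(1-\epsilon)L+\epsilon H_0$. It gives $s<c_0n/(1-\epsilon)$, which is less than $t$ for small $\epsilon$. The divisor $\Delta+s\epsilon H_1\sim_{\mathbb Q}sL$ agrees with $\Delta$ near $y$, and has the required form. **QED**

From now on we assume the hypotheses of Theorem 2 and suppose that $\delta(N_b)\neq0$. Fix $t$ with
$$c_0n<t<\min\{b,\ (d-1-b)/3\}.$$
Take $y,h,f,c$ as in Lemma 2, and a divisorial valuation $v$ centred at $y$ with log discrepancy $c\,v(f)$.

Choose bases $s_i$ of $R_b$ and $x_0,\dots,x_N$ of $R_h$ over $k_0$. The $x_i$ embed a dense open subset of $X$ in $\mathbb P^N$. Choose forms $\phi_j$ over $k_0$ which generate the ideal of the image on a dense open subset.

We now reduce modulo $p$. Take finitely generated rings $A\subset k_0$ and $A\subset B\subset\mathbb C$ as follows:

- $X$ has a model $\mathcal X$ over $A$, on which the $s_i$, $x_i$ and $\phi_j$ are defined;
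- $y,f,v,\Gamma,\gamma,D,\delta,N_b,N_d$ have models over $B$.

After localising, all the properties stated so far for these data hold on the fibres, including $\delta(N_b)\ne0$. We may also assume that the fibres of $\mathcal X$ are geometrically normal and integral, and that $R_m$ commutes with base change for $m\le\max\{d,h\}$.

Both $y$ and some point of $\gamma(\Gamma)$ are generic, so the morphisms $\operatorname{Spec}B\to\mathcal X$ and $\Gamma_B\to\mathcal X$ are dominant. By generic smoothness we may assume that the first is smooth, and that the second is smooth at the generic point of every fibre of $\Gamma_B$ over $B$.

Choose a closed point of $\operatorname{Spec}A$ in the image of $\operatorname{Spec}B$. Its characteristic $p$ can be taken as large as we wish. Let $\kappa$ be an algebraic closure of its residue field, and let $k$ be the function field of a component of $\operatorname{Spec}(B\otimes_A\kappa)$. From now on $X$ denotes the fibre over $\kappa$, and $\Gamma$ the fibre over $k$. It is essential that we do not specialise $\Gamma$ further, because in this way
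$$E=k(\Gamma)\ \text{ is a separable extension of }\ F=\kappa(X).$$

Let $S$ be the polynomial ring over $\kappa$ in $N+1$ variables, and put $r=\lfloor tp/h\rfloor$. The next lemma is a separation of Frobenius jets, in the sense of [Mu-Sch].

**Lemma 3.** *For large $p$, the functions $g(x_0,\dots,x_N)/x_0^r$, $g\in S_r$, span $F$ over $F^p$.*

**Proof.** Before reducing, choose a rational number $0<c'<c$ with $h\big(c+(c-c')v(f)\big)<t$. The pair $(X,c'\operatorname{div}f)$ is klt at $y$. By [Ha-Yo], Theorem 6.8, we may have localised $B$ so that the test ideal of $f^{c'}$ is trivial at $y$ over every closed point of $\operatorname{Spec}B$.

Consider a closed point of $\operatorname{Spec}(B\otimes\kappa)$, and let $y'\in X$ be its image, with maximal ideal $\mathfrak m$. Dividing sections by powers of $x_0$, we have $f^{\lfloor c'p\rfloor}\notin\mathfrak m^{[p]}$. Choose local coordinates $z_i$ at $y'$ of the form $x_j/x_0-\text{const}$. Let $z^\alpha$ be a monomial of maximal degree such that
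$$g=f^{\lfloor c'p\rfloor}z^\alpha\notin\mathfrak m^{[p]}.$$
Then $g$ generates the socle of $\mathcal O_{X,y'}/\mathfrak m^{[p]}$.

The pair $(X,\frac1{p-1}\operatorname{div}g)$ is $F$-pure at $y'$, hence log canonical ([Ha-Wa], Theorem 3.3). So $v(g)\le pc\,v(f)$, and therefore $|\alpha|\le\big(p(c-c')+1\big)v(f)$. For large $p$ this gives $\lfloor c'p\rfloor+|\alpha|\le r$. Thus $g$ is one of the functions in the statement.

If these functions did not span $F$, a non-zero $F^p$-linear functional would kill them all. On a dense open set, this functional generates the dual of the Frobenius direct image of $\mathcal O_X$ as a module over that direct image. At any point $y'$ of this set, it is non-zero on the socle of $\mathcal O_{X,y'}/\mathfrak m^{[p]}$. But the points $y'$ considered above are dense, since $\operatorname{Spec}B\to\mathcal X$ is smooth. This is a contradiction. **QED**

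Let $\pi:X'\to X$ be the $\kappa$-linear Frobenius morphism, so that $X'$ is a conjugate of $X$ with function field $F^{1/p}$. We mark conjugate objects with a prime. Thus $\pi^*K=pK'$ and $\pi^*s_i=s_i'^{\,p}$. Forms in $S$ are evaluated on $X'$ through the $x_i'$.

The trace of Frobenius gives maps
$$\operatorname{Tr}:\pi_*\mathcal O_{X'}\big((p(m-1)+1)K'\big)\longrightarrow\mathcal O_X(mK).$$
They are $\mathcal O_X$-linear, and surjective on the smooth locus. They extend over the singular locus by normality.

The generic point of $\Gamma$ defines an $E$-rational point $w$ of $X_E$. Its fibre in $X'_E$ is
$$Z=\operatorname{Spec}E',\qquad E'=F^{1/p}\otimes_FE .$$
As $E/F$ is separable, **$E'$ is a field**, of degree $p^n$ over $E$.

Let $I\subset S\otimes E$ be the homogeneous ideal of $Z$ in $\mathbb P^N_E$. By Lemma 3, the evaluation $S_j\otimes E\to E'$ is onto for $j\ge r$. Let $\mathcal I_j\subset S_j\otimes\mathcal O_\Gamma$ be the subbundle with generic fibre $I_j$.

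**Lemma 4.** *For $j\ge r$ we have*
$$-\deg\mathcal I_j\le p^{n-1}\left(jh+\tfrac{p-1}2\right)\ell .$$

**Proof.** On the smooth locus of $X$, the sheaf $\mathcal F=\pi_*\mathcal O_{X'}(jhK')$ is locally free of rank $p^n$. Filter $\pi^*\mathcal F$ by the powers of the ideal of the diagonal. The quotients are the truncated symmetric powers of $\Omega_{X'}$, twisted by $jhK'$. Taking determinants gives
$$(\det\mathcal F)^{p}\cong\mathcal O\left(p^n\left(jh+\tfrac{p-1}2\right)K\right).$$
So the $p$-th powers of the maximal minors of $S_j\otimes\mathcal O_X\to\mathcal F$ extend to sections of this line bundle on all of $X$.

On $\Gamma$, these minors are, up to a common non-zero rational factor, the Plücker coordinates of the quotient bundle $(S_j\otimes\mathcal O_\Gamma)/\mathcal I_j$. The latter are sections without common zero of a line bundle of degree $-\deg\mathcal I_j$. The inequality follows. **QED**

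**Lemma 5.** *Let $j\ge2r+2$, and let $g\in S_j\otimes E$ be a form whose restriction to $X'_E$ vanishes to order 2 at $Z$. Then $g$ agrees on $X'_E$ with an element of $I_{r+1}\cdot I_{j-r-1}$.*

**Proof.** Near $Z$ in $\mathbb P^N_E$, the form $g$ is congruent modulo $\mathfrak m_Z^2$ to a combination of the equations $\phi_i'$ of $X'$. Only the values of the coefficients in $E'$ matter. For large $p$ we have $j-\deg\phi_i\ge r$, so these values are realised by forms of the right degree. Subtracting that combination, we may assume that $g$ lies in the saturation of $I^2$.

The ideal $I$ is $(r+1)$-regular, and $\dim (S\otimes E)/I=1$. For ideals with quotient of dimension at most one, $\operatorname{reg}I^2\le2\operatorname{reg}I$ ([Co-He], Theorem 2.5). So $I^2$ is saturated in degree $j$. Finally $(I^2)_j=I_{r+1}I_{j-r-1}$, since $I_{\ge r+1}$ is generated by $I_{r+1}$. **QED**

Choose $0\le\nu<h/b$ such that $h/b$ divides $p+\nu$, and put
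$$\eta_0=s_0'^{\,\nu},\qquad a=(p+\nu)b/h .$$
Each $\eta_0s_i'^{\,p}$ is a product of $a$ sections of $hK'$, so it is given by a form of degree $a$. Since $t<b$, we have $a\ge r+2$ for large $p$.

Since $b+3t<d-1$, the integer $p(d-1)+1-(a+3r)h$ is at least $b$ for large $p$. By semicontinuity, the corresponding multiple of $K'$ has a non-zero section $\eta$ over $\kappa$. Trivialise $\gamma^*K$ at the generic point of $\Gamma$, and define
$$\Lambda:S_{a+3r}\otimes E\to E,\qquad \Lambda(g)=\delta\big(\operatorname{Tr}(\eta g)\big).$$
Here $\operatorname{Tr}(\eta g)\in R_d\otimes E$. Note that $\Lambda(g)$ depends only on the restriction of $g$ to $X'_E$.

**Lemma 6.** *The bilinear form $(\alpha,\beta)\mapsto\Lambda(\alpha\beta)$ on $I_{2r+1}\times I_{a+r-1}$ has rank $\rho<p^n$.*

**Proof.** Put $i=2r+1$ and $j=a+r-1$. The product $\alpha\beta$ lies in $\mathfrak m_Z^2=\mathfrak m_w^2\mathcal O_{X'_E}$. As the trace is linear over $\mathcal O_{X_E}$, the section $\operatorname{Tr}(\eta\alpha\beta)$ vanishes to order 2 at $w$. Our form is thus the generic fibre of a morphism
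$$\mathcal I_i\otimes\mathcal I_j\to N_d\xrightarrow{\ \delta\ }P=\mathcal O_\Gamma(d\gamma^*K-D).$$

Let $\mathcal M$ be the image of $\mathcal I_i\to\mathcal I_j^\vee\otimes P$; it has rank $\rho$. The kernel of this map is a subsheaf of a trivial bundle, so $\deg\mathcal M\ge\deg\mathcal I_i$. Also $\mathcal I_j^\vee$ is globally generated, so its subsheaf $\mathcal M\otimes P^{-1}$ has degree at most $-\deg\mathcal I_j$. Together with Lemma 4 and $(i+j)h\le p(d-1)+1$, this gives
$$\rho\,(\deg D-d\ell)\le-\deg\mathcal I_i-\deg\mathcal I_j\le p^{n-1}\big((i+j)h+p-1\big)\ell\le p^nd\ell .$$
Since $\deg D-d\ell>d\ell$, we get $\rho<p^n$. **QED**

The next step uses an observation on linear spaces of matrices which goes back to Flanders [Fl].

**Lemma 7.** *There is a form $g\in S_r\otimes E$, not in $I$, such that $\Lambda(g^2\alpha\beta)=0$ for all $\alpha\in I_{r+1}$ and $\beta\in I_{a-1}$.*

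**Proof.** For $\alpha\in I_{r+1}$ consider the linear map
$$\psi_\alpha:S_r\otimes E\to I_{a+r-1}^{\,*},\qquad \psi_\alpha(g)(\beta')=\Lambda(\alpha g\beta').$$
Its rank is at most $\rho$. Choose $\alpha_0$ for which the rank is maximal. As $I_r$ has codimension $p^n>\rho$, there is a form $g\in\ker\psi_{\alpha_0}$ which is not in $I$.

For every $\alpha$, the vector $\psi_\alpha(g)$ lies in the image of $\psi_{\alpha_0}$. Otherwise $\psi_{\alpha_0+\lambda\alpha}$ would have larger rank for general $\lambda\in E$. Write $\psi_\alpha(g)=\psi_{\alpha_0}(g_1)$, and evaluate at $g\beta$:
$$\Lambda(g^2\alpha\beta)=\Lambda(\alpha_0g_1g\beta)=\psi_{\alpha_0}(g)(g_1\beta)=0 .$$
**QED**

We can now finish the proof. Let $s\in R_b\otimes E$ belong to the generic fibre of $N_b$, and let $g_2\in S_r\otimes E$ be arbitrary. The section $g_2\eta_0\,\pi^*s$ is given by a form of degree $a+r\ge2r+2$, and it vanishes to order 2 at $Z$. By Lemmas 5 and 7, and the projection formula,
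$$0=\delta\big(\operatorname{Tr}(\eta\eta_0g^2g_2\,\pi^*s)\big)=\delta(us),\qquad u=\operatorname{Tr}(\eta\eta_0g^2g_2)\in R_{d-b}\otimes E .$$

The values of $\eta$, $\eta_0$ and $g$ in $E'$ are non-zero. *As $E'$ is a field*, the value of $\eta\eta_0g^2$ is invertible. The value of $g_2$ can be any element of $E'$, and the trace $E'\to E$ is onto. So we can choose $g_2$ with $u(w)\ne0$.

Since $s(w)=0$, Leibniz's rule gives $0=\delta(us)=u(w)\delta(s)$. Hence $\delta(s)=0$, and $\delta(N_b)=0$. This contradicts our assumption and proves Theorem 2. **QED**

## §3. Examples and a sharp case

Consider the Fermat hypersurfaces
$$X_{2n+4}\subset\mathbb P(1^{n+1},n+2),\qquad\text{and, for even }n,\qquad X_{2n+6}\subset\mathbb P(1^n,2,n+3).$$
They avoid the singular points of the ambient spaces and are smooth, with $K=\mathcal O(1)$. For the first, $K^n=2$ and the diagonal automorphism group has order $2(2n+4)^n$. For the second, $K^n=1$ and this group has order $(2n+6)^n$. When $n=2$ the second is the extremal surface of [Li-Wa]. Hence
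$$C(n)\ge(2n+4)^n\ \text{ for all }n,\qquad C(n)\ge(2n+6)^n\ \text{ for even }n .$$

Both examples give equality in the following theorem, with $\sigma=n+1$ and $\sigma=n+2$ respectively.

**Theorem 3.** *Let $X$ and $G$ be as in Theorem 1. Suppose that the canonical ring contains algebraically independent homogeneous elements $x_0,\dots,x_n$ of degrees $a_0=1,a_1,\dots,a_n$, and put $\sigma=\sum a_i$. Then*
$$|G|\le(2\sigma+2)^nK^n .$$
*In particular, if the canonical map is generically finite, then $|G|\le(2n+4)^nK^n$, and this bound is sharp.*

**Proof.** For homogeneous elements $u_i$ of the canonical ring, the Jacobian
$$[u_0,\dots,u_n]=\sum_i(-1)^i\deg(u_i)\,u_i\,du_0\wedge\dots\wedge\widehat{du_i}\wedge\dots\wedge du_n$$
is a pluricanonical section of degree $1+\sum\deg u_i$. It is multilinear and equivariant, and $J=[x_0,\dots,x_n]\neq0$. So we may take the $x_i$ semi-invariant and defined over $k_0$. Put $y_i=x_i/x_0^{a_i}$.

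The system $|(\sigma+1)K|$ is birational. Indeed, it defines the functions $y_i$, so it suffices to separate the points of a general fibre $\{y_i=c_i\}$. The divisor
$$\sum_{i\ge1}\operatorname{div}(x_i-c_ix_0^{a_i})\sim(\sigma-1)K$$
has $n$ transversal branches at each of these points. After a small perturbation, they are isolated points of the non-klt locus of a divisor $\mathbb Q$-linearly equivalent to $\sigma'K$, with $\sigma'<\sigma$. Nadel's vanishing theorem on a resolution then separates them.

Extend $x_0^{\sigma+1}$ and the $x_0^{\sigma+1-a_i}x_i$ to a basis of $R_{\sigma+1}$ consisting of semi-invariants defined over $k_0$. For $s$ in this basis and $i\ge1$, let $J_i(s)$ be obtained from $J$ by replacing $x_i$ with $s$. Then
$$\frac{\partial\log(s/x_0^{\sigma+1})}{\partial\log y_i}=\frac{x_iJ_i(s)}{sJ}.$$
These functions are coordinates of the logarithmic Gauss map. Each is a ratio of two semi-invariants of $R_{2\sigma+2}$ with the same character.

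By the argument for (2), they are all constant on any curve through a generic point $y$ whose total multiplicity along $Gy$ exceeds $2\sigma+2$ times its canonical degree. Lemma 1 excludes such a curve. So (1) holds with $2\sigma+2$ in place of $2d$, and we conclude as in the proof of Theorem 1. **QED**
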